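\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\card}[1]{\left\vert #1 \right\vert}
\newcommand{\set}[1]{\left\{ #1 \right\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Small Maximal Independent Sets in Planar Triangulations:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Francis, Illickan, Jose and Rajendraprasad [arXiv, 2024] that the smallest maximal independent set of a planar triangulation contains at most a third of its vertices. The bound was conjectured by Botler, Fernandes and Guti\'errez [Electron.\ J.\ Comb., 2024]. Like the original proof, ours starts from a partial coloring obtained from the Four Color Theorem. A single weighted count of the faces then replaces both the case analysis of vertices of degree five and the vertex cover argument of that proof. It also follows that the bound is attained only by the triangle and the octahedron.

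\paragraph{Keywords:} Independent domination, Maximal independent set, Planar triangulations, Discharging.
\\ \noindent
\textbf{2020 AMS Subject Classification} 05C69, 05C10.
\end{abstract}

\section{Introduction}

Graphs in this note are finite and, unless we say otherwise, simple. A \emph{triangulation} is a plane graph in which every face, including the outer one, is bounded by a triangle. In a \emph{triangulated disc}, the outer face may instead be bounded by any cycle. A set $D$ of vertices of a graph $G$ is \emph{independent} if it spans no edge, and \emph{dominating} if every vertex outside $D$ has a neighbor in $D$. The sets with both properties are exactly the maximal independent sets. We write $\gamma(G)$ for the minimum size of a dominating set, and $\iota(G)$ for the minimum size of a maximal independent set. The latter is the \emph{independent domination number} of $G$, and it is at least $\gamma(G)$. For its history we refer to the survey~\cite{GH13}.

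In 1996, Matheson and Tarjan~\cite{MT} showed that $\gamma(G) \leq n/3$ for triangulated discs on $n$ vertices, and conjectured the bound $n/4$ for large triangulations. For triangulations, \v{S}pacapan~\cite{Sp} lowered the bound to $17n/53$ when $n>6$, and Christiansen, Rotenberg and Rutschmann~\cite{CRR} lowered it to $2n/7$ when $n>10$. In 2024, Francis, Illickan, Jose and Rajendraprasad~\cite{FIJR} proved that in a triangulation the bound $n/3$ can be met by an independent set. Our purpose is to give a simpler proof of their result.

\begin{theorem}[\cite{FIJR}]\label{MainTheorem}
If $G$ is a triangulation on $n$ vertices, then $\iota(G) \leq n/3$.
\end{theorem}

The problem goes back to Goddard and Henning~\cite{GH20}, who asked the stronger question of whether three pairwise disjoint maximal independent sets can always be found in a triangulation. Botler, Fernandes and Guti\'errez~\cite{BFG} stated Theorem~\ref{MainTheorem} as a conjecture. They proved it for minimum degree five, and obtained $\iota(G) < 3n/8$ in general. Their method, which we also follow, is to extend each class of a proper $4$-coloring to a maximal independent set and to bound the number of added vertices by Euler's formula. The obstacle is that vertices of degree four may be added.

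Francis et al.~\cite{FIJR} overcome this obstacle by leaving some vertices of degree four uncolored. Their proof has three steps. They exclude from a smallest counterexample all faces with degrees $(4,4,4)$, $(4,4,5)$ or $(4,5,5)$, and the last two types take a long case analysis. They use this to find a partial coloring in which every vertex of degree at most five has all four colors in its closed neighborhood. Finally, since the added vertices need no longer be independent, they study the graph of conflicts among them and construct a small vertex cover of it.

The new ingredient here is a weighting of the faces (Lemma~\ref{count}), which bounds the number of added vertices directly. It allows them to be adjacent, and to have degree three or five. So no conflict graph or vertex cover is needed, the coloring has to look after degree four only, and the faces of types $(4,4,5)$ and $(4,5,5)$ never have to be considered. The two preparatory lemmas are the easy parts of~\cite{FIJR}, and we prove them in full. Lemma~\ref{facial_cycle} is the first case of their Lemma~3. Lemma~\ref{coloring} is a weaker form of their Lemma~4, and uses their idea of adding diagonals and choosing an extremal coloring.

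\subsection{Terminology and notation}

We regard triangulations as drawn on the sphere, so the outer face plays no special role. By Euler's formula, a triangulation on $n$ vertices has $2n-4$ faces. The degree of a vertex $v$ is $d(v)$, and $v$ is a \emph{$4$-vertex} if $d(v)=4$. When $n \geq 4$, the edges opposite to $v$ on the faces containing $v$ form a cycle of length $d(v) \geq 3$ through the neighbors of $v$. This cycle is the \emph{link} of $v$.

A \emph{partial proper $4$-coloring} gives colors from $\set{1,2,3,4}$ to some of the vertices so that no two adjacent vertices have the same color. A vertex \emph{sees} a color if that color is on the vertex itself or on one of its neighbors, and otherwise it \emph{misses} that color. Apart from the facts above, the only result we assume is the Four Color Theorem~\cite{AH,AHK}: every planar graph without loops, possibly with parallel edges, has a proper $4$-coloring.

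\section{Proof of Theorem~\ref{MainTheorem}}

We first exclude faces with three $4$-vertices from a smallest counterexample (Lemma~\ref{facial_cycle}). This gives a partial coloring in which every $4$-vertex sees all four colors (Lemma~\ref{coloring}). We then extend the four color classes to maximal independent sets and count the added vertices (Observation~\ref{added} and Lemma~\ref{count}). One of the four sets will have fewer than $n/3$ vertices.

Suppose that the theorem fails, and let $G$ be a counterexample whose number $n$ of vertices is minimum. Since $\iota(K_3)=1$, we have $n \geq 4$.

\begin{lemma}\label{facial_cycle}
No face of $G$ has three $4$-vertices.
\end{lemma}

\begin{proof}
Suppose that $abc$ is such a face, and let $T=\set{a,b,c}$. Let $a'bc$, $ab'c$ and $abc'$ be the faces that share an edge with it. The links of $a$, $b$ and $c$ are the $4$-cycles $(b,c,b',c')$, $(c,a,c',a')$ and $(a,b,a',b')$. Hence $a'b'c'$ is a triangle with exactly the vertices of $T$ on one side, and $G-T$ is a triangulation. Extend a smallest maximal independent set of $G-T$ to a maximal independent set of $G$. Only vertices of the clique $T$ can be added, so
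\begin{equation}\label{eq:reduce}
\iota(G) \leq \iota(G-T)+1.
\end{equation}
By the choice of $G$, the right side is at most $(n-3)/3+1=n/3$, a contradiction.
\end{proof}

From here on we use only that $n \geq 4$ and that $G$ satisfies the conclusion of Lemma~\ref{facial_cycle}.

\begin{lemma}\label{coloring}
There is a partial proper $4$-coloring of $G$ in which
\begin{enumerate}[(i)]
    \item the uncolored vertices form an independent set of $4$-vertices, and
    \item every $4$-vertex sees all four colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be a maximal independent subset of the set of $4$-vertices. By Lemma~\ref{facial_cycle}, no two $4$-vertices are consecutive on the link of a vertex $x \in I$. So we can fix two opposite vertices of this link, neither of which is a $4$-vertex. Call them the \emph{poles} of $x$. Form $G'$ from $G$ by deleting each $x \in I$ and joining its poles by an edge drawn through the position of $x$. Since $I$ is independent, $G'$ is planar and has no loops, so it has a proper $4$-coloring.

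The poles of $x$ form a triangle of $G'$ with either of the other two neighbors of $x$. Thus the link of $x$ gets three or four colors. Choose the coloring of $G'$ so that as few of these links as possible get four colors. If the link of $x \in I$ has three colors, give $x$ the remaining color, and otherwise leave $x$ uncolored. The result is a partial proper $4$-coloring of $G$ that satisfies (i), and every vertex of $I$ sees all four colors.

Suppose that a $4$-vertex $v \notin I$ misses a color $i$. By the maximality of $I$, it has a neighbor in $I$. Let $x$ be any such neighbor. Since $v$ is not a pole, it is adjacent to both poles of $x$. As $x$ sees $i$ and $v$ does not, the color $i$ must be on the vertex opposite to $v$ in the link of $x$. Hence this link has four colors. Now recolor $v$ with $i$. The coloring of $G'$ stays proper, because no new edge ends at $v$. For every neighbor $x \in I$ of $v$, the link of $x$ drops from four colors to three, and the links of the other vertices of $I$ are unchanged. This contradicts the choice of the coloring and proves (ii).
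\end{proof}

Fix such a coloring, with color classes $C_1,\dots,C_4$, and let $X$ be the set of uncolored vertices. Call a face \emph{full} if its three vertices are colored, and \emph{open} otherwise. By (i), each open face has exactly one vertex in $X$, and there are $4\card{X}$ open faces. Extend each $C_i$ arbitrarily to a maximal independent set $D_i$ of $G$, and let $S=\bigcup_{i=1}^4 (D_i \setminus C_i)$ be the set of added vertices.

\begin{observation}\label{added}
Every vertex of $S$ is colored, is not a $4$-vertex, and misses exactly one color. In particular, the sets $D_i \setminus C_i$ are pairwise disjoint. Moreover, a full face has at most one vertex in $S$.
\end{observation}

\begin{proof}
A vertex $s \in D_i \setminus C_i$ misses $i$, because $D_i$ is independent and contains $C_i$. So $s$ is not a $4$-vertex by (ii), and it is colored by (i). If $s$ has a neighbor $x \in X$, then the link of $x$ is a $4$-cycle with four different colors, and $s$ sees three of them. Otherwise $s$ lies on a full face and again sees three colors. So $i$ is the only color that $s$ misses. Finally, if $j$ is the color absent from a full face, then every vertex of $S$ on this face belongs to the independent set $D_j$.
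\end{proof}

The next lemma says that every uncolored vertex pays for one added vertex.

\begin{lemma}\label{count}
$\card{S} \leq \card{X} + (n-2)/3$.
\end{lemma}

\begin{proof}
Give weight $1$ to each full face and weight $5/2$ to each open face. The total weight is
\[
(2n-4) + \tfrac{3}{2}\cdot 4\card{X} = 2n-4+6\card{X}.
\]
Every face that meets $S$ divides its weight equally among its vertices in $S$. By Observation~\ref{added}, a full face has at most one such vertex and an open face has at most two. So a vertex $s \in S$ receives at least $1$ from each face containing it. It suffices to show that $s$ receives at least $6$ in all.

Suppose first that the faces at $s$ are all full or all open. If they are all full, the link of $s$ alternates between two colors, since $s$ misses a color. If they are all open, the link alternates between colored and uncolored vertices. Either way $d(s)$ is even. Since $d(s) \geq 3$ and $d(s) \neq 4$, the vertex $s$ lies on at least six faces, and we are done.

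Otherwise, going around $s$, we cross at least two edges that separate a full face from an open face. Let $su$ be such an edge, and let $sux$ be its open face, with $x \in X$. As $s$ and $u$ share a full face, $u \notin S$. So $s$ receives the whole weight of $sux$. Different such edges give different open faces, because the edge $sx$ has open faces on both sides. Counting two of these open faces and one full face, $s$ receives at least $\frac52+\frac52+1=6$.
\end{proof}

By Observation~\ref{added} and Lemma~\ref{count},
\begin{equation}\label{eq:sum}
4\,\iota(G) \leq \sum_{i=1}^4 \card{D_i} = n-\card{X}+\card{S} \leq n+\frac{n-2}{3} < \frac{4n}{3}.
\end{equation}
So $G$ is not a counterexample, and Theorem~\ref{MainTheorem} is proved. \qed

\section{Concluding Remarks}

It is noted in~\cite{FIJR} that the triangle and the octahedron have $\iota(G)=n/3$, and the existence of infinitely many such triangulations is left open there. In fact there are no others. Suppose that $\iota(G)=n/3$ and $n \geq 4$. Since~(\ref{eq:sum}) is strict, some face of $G$ has a set $T$ of three $4$-vertices, and by~(\ref{eq:reduce}) and Theorem~\ref{MainTheorem} the triangulation $G-T$ also attains the bound. By induction, $G-T$ is the triangle or the octahedron. In the first case $G$ is the octahedron. In the second, $G$ consists of two octahedra glued along a face $pqr$. The vertex opposite to $p$ in one octahedron and the vertex opposite to $q$ in the other then form a maximal independent set, so $\iota(G) \leq 2 < 9/3$, a contradiction.

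The authors of~\cite{FIJR} also raise the problem of extending the bound to triangulations with parallel edges. This is not possible, as one sees by applying their edge gadget to every edge of $K_4$. That is, double each edge, and put a new vertex between the two copies, adjacent to both ends. All faces of the resulting plane multigraph on ten vertices are triangles. A maximal independent set consists either of the six new vertices, or of one old vertex and three new ones. Hence $\iota = 4 > 10/3$.

Our argument does not improve the constant $1/3$ for large triangulations, where a construction of Goddard and Henning~\cite{GH20} gives a ratio approaching $6/19$ (see~\cite{FIJR}). Nor does it answer their question on three disjoint maximal independent sets. It would also be interesting to have a proof of Theorem~\ref{MainTheorem} that avoids the Four Color Theorem.

\end{document}
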